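\documentclass[twocolumn,aps,prd,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\Br}{{\rm Br}}

\begin{document}

\title{Limits on lepton flavor violating decays of vector mesons\\
that allow for cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We derive upper limits on the decays $\rho,\omega,\phi\to e\mu$ from muon
data without the usual assumption that different couplings do not cancel.
The effective Lagrangian contains the vector and axial currents of the
light quarks and the photon dipole, all with arbitrary complex
coefficients. We use two effects that these coefficients cannot remove: the
variation of the $\mu^- - e^-$ conversion amplitude over the isotopes of
natural titanium, and the variation of the hadronic vacuum polarization
over the $\mu\to3e$ Dalitz plot. For interactions generated at or above the
weak scale, the $\rho$, $\omega$ and $\phi$ branching ratios are below
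$6.0\times10^{-22}$, $1.0\times10^{-20}$ and $6.2\times10^{-18}$. This is
about two orders of magnitude below the cancellation-free limits implied
by LHC data. If arbitrary $\mu\to3e$ contact interactions are added, the
limits are $5.2\times10^{-17}$, $7.5\times10^{-14}$ and
$5.6\times10^{-11}$, and they apply down to mediator masses of about
10~GeV. We also show that a single quark operator can exceed the smallest
published indirect limits for $\omega$ and $\phi$.

\end{abstract}

\maketitle

A signal of lepton flavor violation (LFV) among charged leptons would
establish physics beyond the Standard Model. For the light vector mesons
the direct search by the SND Collaboration gave
$\Br(\phi\to e\mu)<2\times10^{-6}$~\cite{SND}. Muon experiments are far
more sensitive. At 90\% C.L. MEG~II~\cite{MEG}, SINDRUM~\cite{SINDRUM} and
SINDRUM~II~\cite{Wintz} find
\begin{eqnarray}\label{data}
\Br(\mu\to e\gamma)&<&1.5\times10^{-13}\,,\nonumber\\
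\Br(\mu\to3e)&<&1.0\times10^{-12}\,,\\
R_{\rm Ti}&<&6.1\times10^{-13}\,,\nonumber
\end{eqnarray}
where $R_{\rm Ti}$ is the ratio of $\mu^- - e^-$ conversion to muon capture
in titanium.

Nussinov, Peccei and Zhang turned the $\mu\to3e$ limit into
$\Br(\phi\to e\mu)\le4\times10^{-17}$~\cite{NPZ}; see
Refs.~\cite{Dib,Calibbi} for later work in this direction. From
$R_{\rm Ti}$ and a meson-exchange model, Gutsche, Helo, Kovalenko and
Lyubovitskij obtained $3.5\times10^{-24}$, $6.2\times10^{-27}$ and
$1.3\times10^{-21}$ for $\rho$, $\omega$ and $\phi$~\cite{GHKL}. They
assumed that the contributions of different mesons do not cancel, and they
later pointed out that a cancellation might allow much larger
rates~\cite{GHKL2}.

There are two obstacles to dropping this assumption. The first is that one
nucleus probes one combination of the proton and neutron couplings. A light
and a heavy target can be combined, but the outcome is very sensitive to
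the nuclear input~\cite{CMM,DKY}. The second is that the nucleon has no net
strangeness. As a result, the strange vector current remains a flat
direction in the global low-energy analysis of Ref.~\cite{Global}. The
process $pp\to e\mu$ at the LHC is free of cancellations~\cite{LHC}, but it
is much less sensitive, and its contact-interaction limits require
mediators heavier than a few TeV.

In this letter we remove both obstacles for current-current interactions,
which are the type considered in Ref.~\cite{GHKL}. A measured rate is a
mean squared amplitude, averaged over isotopes or over phase space. A
cancellation can remove the mean of the amplitude, but its variance still
contributes. The closest earlier work is that of Hoferichter, Men\'endez
and No\"el~\cite{HMN}, who used the incoherent sum of spin multipoles in
the odd titanium isotopes to protect a limit on $\pi^0\to e\mu$ against
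cancellations. Separated isotopes have been proposed as complementary
targets for future experiments~\cite{DKS,HSU}. The light-quark vacuum
polarization in $\mu\to3e$ was studied by Cirigliano and
Grinstein~\cite{CG}, who noted that it varies by less than 1\% over the
physical region. This small variation is what we use to bound the strange
coupling.

We start from the following Lagrangian, defined at a scale $\Lambda$:
\begin{eqnarray}\label{L}
{\cal L}&=&\sum_{X=L,R}\Big\{ j_X^\alpha\!\sum_{q=u,d,s}\!
\bar q\gamma_\alpha\big(C_q^X+\tilde C_q^X\gamma_5\big)q\nonumber\\
&&+\,j_X^\alpha\,\bar e\gamma_\alpha
\big(k_1^XP_X+k_2^XP_{\bar X}\big)e\nonumber\\
&&+\,k_3^X(\bar eP_{\bar X}\mu)(\bar eP_{\bar X}e)\nonumber\\
&&+\,D^X\bar e\sigma^{\alpha\beta}P_{\bar X}\mu\,F_{\alpha\beta}\Big\}
+{\rm h.c.}
\end{eqnarray}
Here $j_X^\alpha=\bar e\gamma^\alpha P_X\mu$, and $\bar X$ is the chirality
opposite to $X$. The coefficients $C_q$, $\tilde C_q$ and $D$ are arbitrary
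complex numbers. We consider two cases.

(I) The four-lepton couplings $k_i$ vanish at $\Lambda$, as in
Ref.~\cite{GHKL}, and $\Lambda\ge m_W$.

(II) The $k_i$ are arbitrary as well, and $\Lambda\gtrsim10$~GeV.

Scalar, pseudoscalar and tensor quark operators, and operators containing
additional heavier fermions, are outside our analysis. We treat the limits
(\ref{data}) as strict inequalities and neglect the electron mass. The two
values of $X$ then do not interfere, so we drop this label and write
$|c|^2=|c^L|^2+|c^R|^2$ for any coupling. Dimensionful numbers without a
unit are in powers of GeV.

Each operator is kept at tree level and in diagrams where it acts through
a single photon. At this order the $\tilde C_q$ drop out. By charge
conjugation an axial current connects the vacuum neither to a vector meson
nor to a photon, and by parity it has no elastic matrix element in a $0^+$
nucleus. It would reappear with an extra factor $\alpha/\pi$, and such
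terms are neglected.

We use the vector currents
\begin{eqnarray}
J_1^\alpha&=&\tfrac12(\bar u\gamma^\alpha u-\bar d\gamma^\alpha d)\,,
\nonumber\\
J_0^\alpha&=&\tfrac16(\bar u\gamma^\alpha u+\bar d\gamma^\alpha d)\,,
\qquad J_s^\alpha=\bar s\gamma^\alpha s\,,
\end{eqnarray}
so that $J_{\rm em}=J_1+J_0-J_s/3$. Their correlators with the
electromagnetic current are
\begin{eqnarray}
&&i\!\int\! d^4x\,e^{iqx}\langle0|TJ_i^\alpha(x)J_{\rm em}^\beta(0)|0\rangle
\nonumber\\
&&\qquad\qquad=(q^\alpha q^\beta-q^2g^{\alpha\beta})\,\Pi_i(q^2)\,.
\end{eqnarray}
Through a quark loop and a photon, $j_X$ couples to every fermion of charge
$Q$ with the strength $Q\,{\cal P}(q^2)$, where
\begin{equation}\label{P}
{\cal P}(q^2)=-e^2\sum_{i=1,0,s}c_i\,\Pi_i(q^2)\,,\qquad e^2=4\pi\alpha\,.
\end{equation}
Here
\begin{eqnarray}
c_q&=&C_q+Q_q{\cal P}(-m_\mu^2)\,,\nonumber\\
c_1&=&c_u-c_d\,,\qquad c_0=3(c_u+c_d)
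\end{eqnarray}
are the total couplings at the momentum transfer of nuclear conversion.
Using $c_q$ instead of $C_q$ in Eq.~(\ref{P}) sums the repeated light-quark
loops. Lepton loops renormalize $e^2$ and the contact terms, and otherwise
give relative corrections of order $\alpha$. Our task is to bound $c_1$,
$c_0$ and $c_s$ simultaneously.

We begin with conversion. The SINDRUM~II limit applies to natural titanium,
whose isotopes contribute incoherently~\cite{HMN}. Keeping only the
ground-state transitions in the three $0^+$ isotopes gives a lower bound on
the rate,
\begin{equation}\label{R}
R_{\rm Ti}\ge\frac{\alpha^3Z_{\rm eff}^4m_\mu^5}{4\pi^2Z\,\Gamma_{\rm cap}}
\sum_{A=46,48,50}\eta_A\,|{\cal M}_A+{\cal M}_A^D|^2\,,
\end{equation}
with
\begin{equation}\label{MA}
{\cal M}_A=\frac{c_0}{2}(F_A^p+F_A^n)+\frac{c_1}{2}(F_A^p-F_A^n)+c_sS_A\,.
\end{equation}
The normalization is that of Refs.~\cite{KKO,HMN}, with $Z=22$,
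$Z_{\rm eff}=17.65$ and
$\Gamma_{\rm cap}=2.59\times10^6\,{\rm s}^{-1}$~\cite{Suzuki}. The $\eta_A$
are the abundances. The $F_A^{p,n}$ are the proton and neutron structure
factors at $|{\bf q}|=m_\mu$, normalized to $Z$ and $N$ at ${\bf q}=0$, and
$S_A$ is the corresponding matrix element of $J_s^0$.

The dipole amplitude ${\cal M}_A^D$ alone would give
$R_{\rm Ti}=4.1\times10^{-3}\,\Br(\mu\to e\gamma)$~\cite{KKO}, which is at
most 3.2\% of the experimental limit in amplitude. That limit bounds the
square root of the sum in Eq.~(\ref{R}) by $4.27\times10^{-11}$. The
triangle inequality therefore gives
\begin{equation}\label{eps}
\Big(\sum_A\eta_A|{\cal M}_A|^2\Big)^{1/2}\le4.4\times10^{-11}\,.
\end{equation}

\begin{table}[t]
\caption{Abundances and structure factors at $|{\bf q}|=m_\mu$, evaluated
from the shell-model parametrization in Table~V of Ref.~\cite{HMN}.
$\Phi''_A$ is the isoscalar spin-orbit structure factor. The last two
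columns are defined in Eq.~(\ref{wr}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$A$&$\eta_A$&$F_A^p$&$F_A^n$&$\Phi''_A$&$w_A$&$r_A$\\ \hline
46&0.0825&11.883&12.641&$-2.81$&12.40&0.0309\\
48&0.7372&11.789&13.290&$-3.99$&115.9&0.0598\\
50&0.0518&11.699&13.919&$-5.22$&8.50&0.0866
\end{tabular}
\end{ruledtabular}
\end{table}

We split the strange matrix element as $S_A=\gamma(F_A^p+F_A^n)+s_A$, with
$\gamma$ chosen so that $s_{48}=0$. We also define
\begin{eqnarray}\label{wr}
&&w_A=\frac{\eta_A}{4}(F_A^p+F_A^n)^2\,,\qquad
r_A=\frac{F_A^n-F_A^p}{F_A^n+F_A^p}\,,\nonumber\\
&&W=\sum_Aw_A\,,\qquad \bar r=\frac1W\sum_Aw_Ar_A\,,\nonumber\\
&&\sigma^2=\sum_Aw_A(r_A-\bar r)^2\,.
\end{eqnarray}
Since $\sum_Aw_A(r_A-\bar r)=0$, we have the identity
\begin{eqnarray}\label{var1}
&&\sum_A\eta_A|{\cal M}_A-c_ss_A|^2
=\sum_Aw_A|c_0+2\gamma c_s-r_Ac_1|^2\nonumber\\
&&\qquad=W\,|c_0+2\gamma c_s-\bar rc_1|^2+\sigma^2|c_1|^2\,.
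\end{eqnarray}
The isoscalar and isovector amplitudes can cancel in the first term. The
second term survives, because they cannot cancel in all three isotopes at
once.

Table~\ref{tab} gives $\sqrt W=11.7$, $\bar r=0.059$ and $\sigma=0.128$.
Nuclear structure, Coulomb distortion, nucleon size, relativistic
corrections and isotope-dependent capture rates modify these values. To
allow for them we assign the margins
\begin{equation}\label{nuc}
\sqrt W\ge11\,,\qquad \bar r\le0.11\,,\qquad \sigma\ge0.09\,.
\end{equation}
Two checks support this choice. First, the {\it ab initio} overlap
integrals for $^{48}$Ti~\cite{Heinz}, which include Coulomb distortion,
correspond to $F^p=12.2$, $F^n=14.1$ and $r=0.071$. Second, $\sigma$ comes
mainly from counting neutrons. For a neutron skin $\Delta_A$ and rms radius
$R_A$, an expansion of the form factors gives
$r_A\simeq(N-Z)/A-m_\mu^2R_A\Delta_A/6$. Without a skin one finds
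$\sigma=0.18$. To lower $\sigma$ to 0.09 by this effect, the skin would
have to grow by about 0.2~fm from $^{46}$Ti to $^{50}$Ti. That exceeds the
entire skin of $^{48}$Ca, 0.15~fm~\cite{Heinz}, which has eight excess
neutrons.

The one-body part of $S_A$ consists of $G_E^s(F_A^p+F_A^n)$ and a
spin-orbit term of magnitude $(m_\mu^2/2m_N^2)|G_M^s\Phi''_A|$, where
$G_{E,M}^s$ are the strange form factors of the nucleon. Lattice QCD gives
$\langle r_s^2\rangle_E=-0.0043(21)\,{\rm fm}^2$ and
$G_M^s=-0.064(17)$~\cite{chiQCD}; a more recent calculation finds a smaller
$|G_M^s|$~\cite{ETMC}. These central values imply
$G_E^s\simeq2\times10^{-4}$ and
$(\sum_A\eta_As_A^2)^{1/2}=2.6\times10^{-3}|G_M^s|=1.7\times10^{-4}$. We
take
\begin{equation}\label{strange}
|\gamma|\le10^{-3}\,,\qquad
\Big(\sum_A\eta_As_A^2\Big)^{1/2}\le3\times10^{-4}\,.
\end{equation}
Only upper bounds on the strangeness of the nucleon are needed.

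By Eqs.~(\ref{eps}) and (\ref{strange}) and the triangle inequality, the
square root of each term in the last line of Eq.~(\ref{var1}) is at most
$4.4\times10^{-11}+3\times10^{-4}|c_s|$. With Eq.~(\ref{nuc}) this yields
\begin{eqnarray}\label{c10}
|c_1|&\le&4.9\times10^{-10}+3.4\times10^{-3}\,|c_s|\,,\nonumber\\
|c_0|&\le&5.8\times10^{-11}+2.4\times10^{-3}\,|c_s|\,.
\end{eqnarray}
These inequalities hold in both cases (I) and (II).

To bound $c_s$ we turn to $\mu\to3e$. The current $j_X$ couples to an
$e^+e^-$ pair of invariant mass squared $q^2\le m_\mu^2$ with the strengths
\begin{eqnarray}\label{ab}
&&k_{1,2}-{\cal P}(q^2)=a_{1,2}+b\,q^2/m_\mu^2\,,\\
&&a_{1,2}=k_{1,2}-{\cal P}(0)\,,\qquad
b=e^2m_\mu^2\sum_ic_i\Pi_i'(0)\,.\nonumber
\end{eqnarray}
The omitted curvature corrects each slope by at most 2\%~\cite{BMW}. The
contact terms can give $a_{1,2}$ any value, but they do not enter $b$.

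The operators $k_1$, $k_2$ and $k_3$ produce different helicity states, so
we may drop the non-negative rate due to $k_3$. Let $p$, $p_1$, $p_2$ and
$p_+$ be the momenta of the $\mu^-$, the two electrons and the positron.

In the $k_1$ channel a Fierz identity adds the direct and exchange
amplitudes. The squared spinor factor is proportional to
$(p\cdot p_+)(p_1\cdot p_2)\propto x(1-x)$, where
$x=(p_1+p_2)^2/m_\mu^2$. The mean of the two photon virtualities is
$m_\mu^2(1-x)/2$.

In the $k_2$ channel the squared spinor factor is proportional to
$(p\cdot p_2)(p_1\cdot p_+)\propto x(1-x)$, where now
$x=(p_1+p_+)^2/m_\mu^2$. In both channels we set $y=(p_2+p_+)^2/m_\mu^2$,
and in this one the photon virtuality is $m_\mu^2y$.

A region $H$ of the Dalitz plot thus contributes $I/(8G_F^2)$ to the
branching ratio, where
\begin{eqnarray}\label{I}
I&=&\int_Hdx\,dy\;12x(1-x)\nonumber\\
&&\times\Big[\,2\Big|a_1+b\,\frac{1-x}{2}\Big|^2+|a_2+b\,y|^2\Big]\,.
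\end{eqnarray}
For $b=0$ and the full triangle this reduces to the standard result
$I=2|a_1|^2+|a_2|^2$~\cite{KO}.

Very soft tracks escape detection, so we count only decays in which all
three leptons have an energy above $m_\mu/6$. This is the hexagon
$x,\,y,\,1-x-y\le2/3$. We apply the SINDRUM limit to this region alone,
assuming that the efficiency there is not below its phase-space average.

At fixed $x$, the variable $y$ fills an interval centered at $(1-x)/2$. Its
length is $\ell=x+1/3$ for $0\le x\le1/3$ and $\ell=1-x$ for
$1/3\le x\le2/3$. The moments $n_j=12\int_0^{2/3}x^{j+1}(1-x)\,\ell\,dx$
and the integral $u=\int_0^{2/3}x(1-x)\,\ell^3dx$ are
\begin{equation}
n_0=\frac{62}{81}\,,\ \ n_1=\frac{8}{27}\,,\ \
n_2=\frac{482}{3645}\,,\ \ u=\frac{68}{3645}\,.
\end{equation}
Both $(1-x)/2$ and $y$ have the weighted mean
$\bar y=(1-n_1/n_0)/2=0.31$. Their integrated squared deviations from it
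are $v_0=(n_2-n_1^2/n_0)/4$ and $v_0+u$, respectively. Hence
\begin{eqnarray}\label{var2}
I&=&n_0\big(2|a_1+b\bar y|^2+|a_2+b\bar y|^2\big)+\kappa\,|b|^2\,,
\nonumber\\
\kappa&=&3v_0+u=0.0318\,.
\end{eqnarray}
This is the leptonic counterpart of Eq.~(\ref{var1}).

The dipole alone gives
$\Br(\mu\to3e)=6.1\times10^{-3}\,\Br(\mu\to e\gamma)$~\cite{KO}. The
triangle inequality and Eq.~(\ref{data}) then imply
$\sqrt I\le\sqrt8\,G_F\times1.03\times10^{-6}=3.40\times10^{-11}$. The last
term of Eq.~(\ref{var2}) gives, for arbitrary $k_i$,
\begin{equation}\label{slope}
\Big|\sum_ic_i\Pi_i'(0)\Big|\le1.87\times10^{-7}\,.
\end{equation}
In case (I) we have $a_{1,2}+b\bar y=-{\cal P}(\bar ym_\mu^2)$, and the
first term gives in addition
\begin{equation}\label{value}
\Big|\sum_ic_i\Pi_i(\bar ym_\mu^2)\Big|\le2.45\times10^{-10}\,.
\end{equation}

The slopes in Eq.~(\ref{slope}) are finite and do not depend on $\Lambda$.
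Lattice QCD~\cite{BMW} gives $\Pi_1'=0.083$ and, for the quark-connected
parts, $\Pi_0'=0.009$ and $\Pi_s'=-0.022$. The $\phi$ pole alone
contributes $-9\Gamma(\phi\to ee)/(4\pi\alpha^2m_\phi^3)=-0.016$ to
$\Pi_s'$. We use this smaller magnitude, which leaves a margin for the
OZI-suppressed disconnected part:
\begin{equation}\label{in1}
\Pi_1'\le0.10\,,\qquad\Pi_0'\le0.01\,,\qquad|\Pi_s'|\ge0.016\,.
\end{equation}

The $\Pi_i$ themselves are given by dispersion integrals cut off at
$\Lambda^2$, which fixes the scheme in which $k_i=0$. The $\rho$, $\omega$
and $\phi$ poles contribute $0.041$, $0.004$ and $-0.017$ to $\Pi_1$,
$\Pi_0$ and $\Pi_s$. The continuum adds $(N_i/4\pi^2)\ln(\Lambda^2/t_i)$,
with $N_i=1/2,\,1/18,\,-1/3$ and thresholds
$t_i=1.5,\,1.5,\,2.25~{\rm GeV}^2$. At $\Lambda=m_W$ the sums are $0.147$,
$0.016$ and $-0.084$, and QCD corrections raise their magnitudes by about
5\%. We use
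\begin{equation}\label{in2}
\Pi_1\le0.16\,,\qquad\Pi_0\le0.02\,,\qquad|\Pi_s|\ge0.083\,.
\end{equation}
The quantities $1/|\Pi_s|$ and $\Pi_{1,0}/|\Pi_s|$ decrease as $\Lambda$
grows, so $\Lambda=m_W$ gives the weakest limit.

We can now solve for the couplings. Inserting Eqs.~(\ref{c10}) and
(\ref{in2}) in Eq.~(\ref{value}) gives
$0.0824\,|c_s|\le3.25\times10^{-10}$. Inserting Eqs.~(\ref{c10}) and
(\ref{in1}) in Eq.~(\ref{slope}) gives
$0.0156\,|c_s|\le1.87\times10^{-7}$. Together with Eq.~(\ref{c10}), the
upper limits in ${\rm GeV}^{-2}$ are
\begin{equation}\label{couplings}
\begin{array}{c|ccc}
&|c_1|&|c_0|&|c_s|\\ \hline
\rule{0pt}{2.6ex}{\rm(I)}&5.1\times10^{-10}&6.8\times10^{-11}&
4.0\times10^{-9}\\
{\rm(II)}&4.2\times10^{-8}&2.9\times10^{-8}&1.2\times10^{-5}
\end{array}
\end{equation}
A dimension-eight lepton operator of natural size $k_i/\Lambda^2$, with
$k_i\simeq{\cal P}(0)$, would change $b$ by the fraction
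$\Pi_s/(\Pi_s'\Lambda^2)$. This is about 3\% at $\Lambda=10$~GeV, which
explains the restriction on $\Lambda$ in case (II).

The same couplings determine the decays of $M=\rho,\omega,\phi$. We write
the hadronic factor multiplying $j_X$ in the decay amplitude as
$h_M\langle0|J_{\rm em}|M\rangle$. For $M\to e^+e^-$ the factor $h_M$ is
replaced by $e^2/m_M^2$. Summing over $e^+\mu^-$ and $e^-\mu^+$, we obtain
\begin{eqnarray}\label{BR}
&&\Br(M\to e\mu)=B_M|h_M|^2\,,\\
&&B_M=\Br(M\to ee)\,\frac{m_M^4}{e^4}\,(1-z_M)^2\Big(1+\frac{z_M}{2}\Big)\,,
\nonumber
\end{eqnarray}
with $z_M=m_\mu^2/m_M^2$. The measured leptonic branching
ratios~\cite{PDG} give $B_\rho=1.97\times10^{-3}$,
$B_\omega=3.22\times10^{-3}$ and $B_\phi=3.77\times10^{-2}$. The dipole
obeys $|D|<2.2\times10^{-14}$. By itself it gives branching ratios below
$10^{-28}$, and we omit it.

For ideal mixing $h_\rho=c_1$, $h_\omega=c_0$ and $h_\phi=-3c_s$. Since
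$c_s$ may be much larger than $c_{1,0}$, departures from ideal mixing must
be kept. The $\omega$--$\phi$ mixing angle is $\delta\simeq0.06$, and the
$\rho$--$\omega$ mixing parameter has modulus $\epsilon\simeq0.035$. The
matrix elements of $J_1$, $J_0$ and $J_s$ with the unmixed $\rho$, $\omega$
and $\phi$ are approximately in the ratio $3:1:3\sqrt2$.

It follows that $c_s$ and $c_1$ enter $h_\omega$ with the weights
$3\sqrt2\,\delta\simeq0.25$ and $3\epsilon\simeq0.1$. The coupling $c_0$
enters $h_\rho$ with $\epsilon/3\simeq0.012$ and $h_\phi$ with
$\delta/\sqrt2\simeq0.04$, and $c_s$ enters $h_\rho$ with
$\sqrt2\,\delta\epsilon\simeq0.003$. Photon exchange adds
${\cal P}(m_M^2)-{\cal P}(-m_\mu^2)$ to $h_M$. In the pole approximation
this contributes about $0.002\,c_s$ to $h_\rho$, $0.02\,c_1$ to $h_\omega$
and $0.01\,c_1$ to $h_\phi$. Rounding the weights upward to allow for
$SU(3)$ breaking, we use
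\begin{eqnarray}\label{mix}
|h_\rho|&\le&|c_1|+0.02\,|c_0|+0.01\,|c_s|\,,\nonumber\\
|h_\omega|&\le&0.15\,|c_1|+|c_0|+0.4\,|c_s|\,,\\
|h_\phi|&\le&0.02\,|c_1|+0.06\,|c_0|+3.2\,|c_s|\,.\nonumber
\end{eqnarray}
Equations (\ref{couplings})--(\ref{mix}) give our main result. In case (I)
\begin{eqnarray}\label{resI}
\Br(\rho\to e\mu)&\le&6.0\times10^{-22}\,,\nonumber\\
\Br(\omega\to e\mu)&\le&1.0\times10^{-20}\,,\\
\Br(\phi\to e\mu)&\le&6.2\times10^{-18}\,,\nonumber
\end{eqnarray}
and in case (II)
\begin{eqnarray}\label{resII}
\Br(\rho\to e\mu)&\le&5.2\times10^{-17}\,,\nonumber\\
\Br(\omega\to e\mu)&\le&7.5\times10^{-14}\,,\\
\Br(\phi\to e\mu)&\le&5.6\times10^{-11}\,.\nonumber
\end{eqnarray}
These limits hold for all magnitudes and phases of the coefficients in
Eq.~(\ref{L}), at the stated order and within the assigned input ranges.
The $\omega$ limits and the $\rho$ limit in Eq.~(\ref{resII}) are dominated
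by the strange admixture in Eq.~(\ref{mix}). The other three depend little
on mixing.

We first compare with the LHC, where cancellations are also absent. In our
normalization the 95\% C.L. constraint of Ref.~\cite{LHC} implies
$\sum_q(2v^2|C_q|/\zeta_q)^2\le1$, with $v=246$~GeV and
$\zeta_{u,d,s}=(1.0,\,1.4,\,6.5)\times10^{-3}$. For ideal mixing,
Eq.~(\ref{BR}) turns this into $4\times10^{-19}$, $6\times10^{-18}$ and
$1\times10^{-15}$ for $\rho$, $\omega$ and $\phi$. The limits (\ref{resI})
are stronger by factors of about 650, 600 and 160. That analysis used
$36\,{\rm fb}^{-1}$. Its limits on rates fall at best inversely with the
luminosity, so the full Run~2 sample does not close the gap.

In case (II) with multi-TeV mediators, the LHC limits are stronger than
Eq.~(\ref{resII}), and the two methods can be combined. Inserting the LHC
bound $|c_s|\le5.4\times10^{-8}$ in Eqs.~(\ref{c10}) and (\ref{mix}) gives
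$\Br(\rho\to e\mu)\le2.9\times10^{-21}$, again two orders of magnitude
below the LHC limit alone. For lighter mediators the LHC contact limits do
not apply, while Eq.~(\ref{resII}) still does. For the $\phi$ it is more
than four orders of magnitude below the SND result.

Our limits are numerically larger than those of Ref.~\cite{GHKL}. For
$\omega$ and $\phi$ this is unavoidable, even without tuning. In that work
one meson pole supplies the whole lepton-nucleon amplitude. For a quark
current, however, the amplitude at $q^2=0$ is fixed by a conserved charge.
Other states must then compensate the pole, and for the strange current
they cancel it completely.

Explicit examples show the effect. Take $C_s=3\times10^{-10}$ as the only
coefficient at $\Lambda=m_W$. It induces a proton coupling
${\cal P}\simeq2.4\times10^{-12}$ and gives
$\Br(\phi\to e\mu)\simeq3\times10^{-20}$, about 20 times the limit of
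Ref.~\cite{GHKL}. Similarly, $c_0=2.5\times10^{-12}$ alone gives
$\Br(\omega\to e\mu)\simeq2\times10^{-26}$, three times that limit. Both
examples satisfy Eq.~(\ref{data}). They also satisfy the gold
limit~\cite{Gold}, which in terms of the nucleon couplings
$c_{p,n}=(c_0\pm c_1)/2$ reads
$|0.097c_p+0.146c_n|<3.4\times10^{-13}$~\cite{KKO}.

A third example tests the strength of our own limit. Take
$c_s=2.2\times10^{-9}$, $c_1=0$ and $c_0=-2\gamma c_s$, with $k_i=0$ at
$\Lambda=m_W$. The leading conversion amplitude cancels,
$\Br(\mu\to3e)\simeq9\times10^{-13}$, and
$\Br(\phi\to e\mu)\simeq1.6\times10^{-18}$. The $\phi$ limit in
Eq.~(\ref{resI}) is therefore within a factor of four of the best that the
present muon data allow.

{\it In conclusion,} the isotope mixture of the SINDRUM~II titanium target
and the momentum dependence of the vacuum polarization in $\mu\to3e$
together bound all three LFV vector couplings of the light quarks. No
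assumption about cancellations within the Lagrangian (\ref{L}) is needed,
and no meson-nucleon coupling enters. The resulting limits are
Eqs.~(\ref{resI}) and (\ref{resII}). For these interactions they close the
loophole noted in Ref.~\cite{GHKL2}: cancellations cannot raise
$\rho,\omega,\phi\to e\mu$ to the sensitivity of existing direct searches.

\begin{thebibliography}{99}

\bibitem{SND}
M.~N.~Achasov {\it et al.}, Phys.\ Rev.\ D {\bf 81}, 057102 (2010).

\bibitem{MEG}
K.~Afanaciev {\it et al.} [MEG II Collaboration], arXiv:2504.15711.

\bibitem{SINDRUM}
U.~Bellgardt {\it et al.} [SINDRUM Collaboration],
Nucl.\ Phys.\ B {\bf 299}, 1 (1988).

\bibitem{Wintz}
P.~Wintz, Conf.\ Proc.\ C {\bf 980420}, 534 (1998).

\bibitem{NPZ}
S.~Nussinov, R.~D.~Peccei and X.~M.~Zhang,
Phys.\ Rev.\ D {\bf 63}, 016003 (2001).

\bibitem{Dib}
C.~O.~Dib, T.~Gutsche, S.~G.~Kovalenko, V.~E.~Lyubovitskij and I.~Schmidt,
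arXiv:1812.02638.

\bibitem{Calibbi}
L.~Calibbi, T.~Li, X.~Marcano and M.~A.~Schmidt, arXiv:2207.10913.

\bibitem{GHKL}
T.~Gutsche, J.~C.~Helo, S.~Kovalenko and V.~E.~Lyubovitskij,
Phys.\ Rev.\ D {\bf 81}, 037702 (2010), arXiv:0912.4562.

\bibitem{GHKL2}
T.~Gutsche, J.~C.~Helo, S.~Kovalenko and V.~E.~Lyubovitskij,
arXiv:1103.1317.

\bibitem{CMM}
A.~Czarnecki, W.~J.~Marciano and K.~Melnikov, arXiv:hep-ph/9801218.

\bibitem{DKY}
S.~Davidson, Y.~Kuno and M.~Yamanaka,
Phys.\ Lett.\ B {\bf 790}, 380 (2019).

\bibitem{Global}
E.~Fern\'andez-Mart\'inez, X.~Marcano and D.~Naredo-Tuero,
arXiv:2403.09772.

\bibitem{LHC}
A.~Angelescu, D.~A.~Faroughy and O.~Sumensari, arXiv:2002.05684,
Table~II and Eq.~(11).

\bibitem{HMN}
M.~Hoferichter, J.~Men\'endez and F.~No\"el,
Phys.\ Rev.\ Lett.\ {\bf 130}, 131902 (2023), arXiv:2204.06005.

\bibitem{DKS}
S.~Davidson, Y.~Kuno and A.~Saporta, arXiv:1710.06787.

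\bibitem{HSU}
J.~Heeck, R.~Szafron and Y.~Uesaka, arXiv:2203.00702.

\bibitem{CG}
V.~Cirigliano and B.~Grinstein, arXiv:hep-ph/0601111.

\bibitem{KKO}
R.~Kitano, M.~Koike and Y.~Okada, Phys.\ Rev.\ D {\bf 66}, 096002 (2002);
{\bf 76}, 059902(E) (2007).

\bibitem{Suzuki}
T.~Suzuki, D.~F.~Measday and J.~P.~Roalsvig,
Phys.\ Rev.\ C {\bf 35}, 2212 (1987).

\bibitem{Heinz}
M.~Heinz, M.~Hoferichter, T.~Miyagi, F.~No\"el and A.~Schwenk,
arXiv:2412.04545.

\bibitem{chiQCD}
R.~S.~Sufian {\it et al.} [$\chi$QCD Collaboration], arXiv:1606.07075.

\bibitem{ETMC}
C.~Alexandrou {\it et al.}, arXiv:2603.26591.

\bibitem{BMW}
Sz.~Borsanyi {\it et al.}, arXiv:1612.02364, Table~II.

\bibitem{KO}
Y.~Kuno and Y.~Okada, Rev.\ Mod.\ Phys.\ {\bf 73}, 151 (2001).

\bibitem{PDG}
S.~Navas {\it et al.} [Particle Data Group],
Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\bibitem{Gold}
W.~Bertl {\it et al.} [SINDRUM II Collaboration],
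Eur.\ Phys.\ J.\ C {\bf 47}, 337 (2006).

\end{thebibliography}

\end{document}
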